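\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ww}{\mathcal{W}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof for roughly median wall spaces]{A short proof that roughly median wall spaces are close to median spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chatterji and Dru\c{t}u: a locally finite space with measured walls and quasi-convex half-spaces is roughly median exactly when it is at finite Hausdorff distance from a median space. The proof rests on one inequality, which compares the distance to a point of the associated median space with the distance to each of its half-spaces. Together with the Arzel\`a--Ascoli theorem, the same inequality shows that the median space of $\HH^n$ has compact closed balls. Geometric actions on median spaces for uniform lattices in products of real hyperbolic spaces follow.
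\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

\textbf{1.a. Median spaces and measured walls.}\quad Given two points $x,y$ of a pseudo-metric space $(X,d)$ and $\lambda\geq 0$, put
$$I_\lambda(x,y)=\{a\in X\mid d(x,a)+d(a,y)\leq d(x,y)+\lambda\}.$$
A \emph{$\delta$-centre} of a triple $x,y,z$ is a point of $I_{2\delta}(x,y)\cap I_{2\delta}(y,z)\cap I_{2\delta}(z,x)$. A metric space is \emph{median} when each triple has exactly one $0$-centre. Trees, $L^1$-spaces and vertex sets of CAT(0) cube complexes are the standard examples. Chatterji and Dru\c{t}u \cite{CD} consider two coarse versions of this condition, both of which hold in geodesic Gromov hyperbolic spaces.

\begin{defn}
A pseudo-metric space is \emph{$\delta$-tripodic} if each triple has a $\delta$-centre. It is \emph{$\delta$-median} if, in addition, the sets of $\delta$-centres of triples have uniformly bounded diameter. It is \emph{tripodic}, respectively \emph{roughly median}, if the condition holds for some $\delta\geq 0$.
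\end{defn}

A space with measured walls $X$, in the sense of Cherix, Martin and Valette \cite{CMV}, embeds isometrically in a median space $\mm(X)$ constructed by Chatterji, Dru\c{t}u and Haglund \cite{CDH}. A point of $\mm(X)$ is a consistent choice of one half-space for each wall. The main theorem of \cite{CD} says when this embedding is coarsely onto.

\begin{thm}[{\cite[Theorem 1.2]{CD}}]\label{thm:main}
Suppose that the space with measured walls $(X,\ww,\mu)$ is $\mu$-locally finite (Definition \ref{def:lf}) and has quasi-convex half-spaces (Definition \ref{def:qc}). Then these conditions are equivalent:
\begin{enumerate}
\item\label{rough} the wall pseudo-metric on $X$ is roughly median;
\item\label{own} $X$ is at finite Hausdorff distance from $\mm(X)$;
\item\label{some} some median space contains an isometric image of $X$ and is at finite Hausdorff distance from that image.
\end{enumerate}
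\end{thm}

The substance lies in \eqref{rough}$\Rightarrow$\eqref{own}. We obtain it from the inequality
\begin{equation}\tag{$*$}\label{eq:key}
d(x,h)\ \leq\ d(x,\tau)-d(X,\tau)+C,
\end{equation}
valid for every $x\in X$, every $\tau\in\mm(X)$ and every half-space $h$ chosen by $\tau$, with $C$ depending only on $X$. Its proof is a few lines long. When $x$ is almost nearest to $\tau$, the inequality says that the walls between $x$ and $\tau$ all pass near $x$, and the theorem follows. When $x$ is a fixed base point, it says that a bounded subset of $\mm(X)$ involves only the walls that cut one ball. This second use leads to the following result.

\begin{cor}\label{cor:hyp}
For every $n\geq 1$, closed balls in the median space $\mm(\HH^n)$ are compact. The real hyperbolic space $\HH^n$ embeds in it isometrically, equivariantly under $\mathrm{Isom}(\HH^n)$, and at finite Hausdorff distance.
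\end{cor}

This contains \cite[Corollary 1.3]{CD}. It also shows that $\mm(\HH^n)$ is complete, a point left open in \cite[Remark 5.8]{CD}.

\medskip

\textbf{1.b. Medianizable groups.}\quad A group is called \emph{medianizable} in \cite{CD} when it has a properly discontinuous cocompact isometric action on a median space.

\begin{cor}[{\cite[Corollary 1.5]{CD}}]\label{cor:lattice}
Every uniform lattice in $SO(n_1,1)\times\dots\times SO(n_k,1)$, $k\geq 1$, is medianizable.
\end{cor}

For irreducible lattices with $k\geq 2$ and all $n_i\geq 2$, the median space cannot be a CAT(0) cube complex, by Chatterji, Fern\'os and Iozzi \cite{CFI}, and cannot have finite rank, by Fioravanti \cite{Fio}.

\medskip

\textbf{1.c. Earlier proofs.}\quad In \cite{CD}, the implication \eqref{rough}$\Rightarrow$\eqref{own} passes through an auxiliary property, that of having quasi-gated half-spaces, and through a chain of lemmas (4.13, 4.8 and 4.11 there). These track the set of walls separating a point from a half-space, which is not measurable a priori. We keep the geometric idea of that proof, early versions of which are credited in \cite{CD} to Haglund. The choices of almost nearest points come from there, and the estimate on a centre in Proposition \ref{prop:key} is that of \cite[Lemma 4.13]{CD}. The simplification is to apply this estimate to a different set of walls, those separating a point $p$ from both $x$ and $\tau$. The measure of this set is exactly a Gromov product, so \eqref{eq:key} follows at once. Gates, and the comparisons between sets of walls in \cite[Lemma 4.8]{CD}, are no longer needed.

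For $\HH^n$, Zhou \cite{Zh} has described the points of $\mm(\HH^n)$ by $1$-Lipschitz functions on the sphere, and has bounded the Hausdorff distance explicitly by a variational argument specific to that space. We borrow these functions, which are related to the maps $\delta_\tau$ of \cite[Section 5]{CD}, and use them for compactness. The Arzel\`a--Ascoli theorem then replaces the construction of finite nets in \cite[Section 5]{CD}. Finally, the fact that all the half-spaces of $\tau$ pass near one point is a coarse Helly property. For hyperbolic spaces, statements of this kind are due to Chepoi, Dragan and Vax\`es \cite{CDV} and to Breuillard and Fujiwara \cite{BF}.

Our proof of Theorem \ref{thm:main} quotes no earlier result. The corollaries use Crofton's formula and the thinness of hyperbolic triangles.

\medskip

\textbf{1.d. Plan of the paper.}\quad Section \ref{sec:walls} sets up $\mm(X)$ and the formula for Gromov products. Section \ref{sec:dist} proves \eqref{eq:key} and Theorem \ref{thm:main}. The two corollaries are proved in Section \ref{sec:hyp}.

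\section{Walls and admissible sections.}\label{sec:walls}

The material in this section is standard; compare \cite[Section 3]{CDH}. A \emph{wall} of a non-empty set $X$ is a partition $\{h,h^c\}$ of $X$ into two \emph{half-spaces}. A wall \emph{cuts} a subset of $X$ if both half-spaces meet that subset.

\begin{defn}
A \emph{space with measured walls} $(X,\ww,\mu)$ consists of a set $\ww$ of walls of $X$ and a measure $\mu$ on a $\sigma$-algebra of subsets of $\ww$, such that the set $\ww(x|y)$ of walls separating any two points $x,y$ is measurable and of finite measure. The \emph{wall pseudo-metric} is $d(x,y)=\mu(\ww(x|y))$.
\end{defn}

A \emph{section} is a set $\tau$ of half-spaces containing exactly one half-space of each wall in $\ww$. It is \emph{admissible} if $h\in\tau$ and $h\subseteq k$ imply $k\in\tau$, for all half-spaces $h,k$. Since $h\subseteq k$ means $h\cap k^c=\emptyset$,
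\begin{center}
\emph{a section is admissible if and only if any two of its half-spaces meet.}
\end{center}
In particular its half-spaces are non-empty. We identify $x\in X$ with the admissible section of all half-spaces containing $x$. For sections $\alpha,\beta,\gamma$, let $\ww(\alpha|\beta)$ be the set of walls on which $\alpha$ and $\beta$ differ, and let $\ww(\alpha|\beta,\gamma)=\ww(\alpha|\beta)\cap\ww(\alpha|\gamma)$.

\begin{defn}
Consider the admissible sections $\tau$ for which $\ww(x|\tau)$ is measurable and of finite measure for one, hence every, $x\in X$. They carry the pseudo-metric $d(\tau,\tau')=\mu(\ww(\tau|\tau'))$, which extends that of $X$. The metric quotient is denoted by $\mm(X)$.
\end{defn}

We always represent points of $\mm(X)$ by such sections. A bijection of $X$ preserving $\ww$ and $\mu$ induces an isometry of $\mm(X)$.

\begin{lem}\label{lem:gromov}
For all $\alpha,\beta,\gamma\in\mm(X)$,
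\begin{equation}\label{eq:gromov}
d(\alpha,\beta)+d(\alpha,\gamma)-d(\beta,\gamma)=2\mu(\ww(\alpha|\beta,\gamma)).
\end{equation}
Consequently, two $\delta$-centres of the same triple in $\mm(X)$ are at distance at most $6\delta$, and $\mm(X)$ is median.
\end{lem}

\begin{proof}
A wall contributes $2$ to the left side of \eqref{eq:gromov} if it lies in $\ww(\alpha|\beta,\gamma)$, and $0$ otherwise. This proves the formula.

On each wall, two members of the triple agree. So a wall separating two $\delta$-centres separates one of them from two members of the triple. By \eqref{eq:gromov}, the walls separating the two centres are thus covered by six sets of measure at most $\delta$.

The half-spaces belonging to at least two of $\alpha,\beta,\gamma$ form a section. Any two of them belong to a common member of the triple, so this section is admissible. It differs from $\alpha$ exactly on $\ww(\alpha|\beta,\gamma)$, so it lies in $\mm(X)$. It is a $0$-centre by \eqref{eq:gromov}, and the only one by the previous paragraph.
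\end{proof}

\section{The distance from a section to the space.}\label{sec:dist}

The two hypotheses of Theorem \ref{thm:main} are those of \cite[Definitions 4.9 and 4.5]{CD}. We write $B(x,R)$ for an open ball in $X$.

\begin{defn}\label{def:lf}
The space $X$ is \emph{$\mu$-locally finite} if for each $R>0$ there is $K(R)<\infty$ such that, for every $x\in X$, every measurable set of walls cutting $B(x,R)$ has measure at most $K(R)$.
\end{defn}

\begin{defn}\label{def:qc}
A subset $Y\subseteq X$ is \emph{$(\lambda,M)$-quasi-convex} if $d(a,Y)\leq M$ whenever $a\in I_\lambda(y,z)$ with $y,z\in Y$. The space $X$ has \emph{quasi-convex half-spaces} if for each $\lambda\geq0$ there is $M$ such that all half-spaces are $(\lambda,M)$-quasi-convex.
\end{defn}

As in the quantitative statement \cite[Theorem 4.14]{CD}, only one value of $\lambda$ is needed.

\begin{prop}\label{prop:key}
Let $X$ be $\mu$-locally finite and $\delta$-tripodic, with $(2\delta,M)$-quasi-convex half-spaces. Put $r=2M+2\delta+1$ and $C=2K(r)$. Then for all $x\in X$, $\tau\in\mm(X)$ and $h\in\tau$,
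$$d(x,h)\leq d(x,\tau)-d(X,\tau)+C.$$
Moreover, $d(X,\tau)\leq K(C+1)$.
\end{prop}

\begin{proof}
Choose $p\in h$ with $d(x,p)<d(x,h)+1$. Take a wall $\{k,k^c\}$ in $\ww(p|x,\tau)$, with $x\in k$, $k\in\tau$ and $p\notin k$. As $\tau$ is admissible, there is a point $q\in h\cap k$. A $\delta$-centre $m$ of $x,p,q$ satisfies $d(m,h)\leq M$ because $p,q\in h$, and $d(m,k)\leq M$ because $x,q\in k$. Hence
$$d(p,k)\leq d(p,m)+M\leq d(x,p)-d(x,m)+2\delta+M\leq d(x,p)-d(x,h)+2\delta+2M<r.$$
So every wall in $\ww(p|x,\tau)$ cuts $B(p,r)$, and \eqref{eq:gromov} gives
$$d(x,h)+d(X,\tau)\leq d(p,x)+d(p,\tau)=d(x,\tau)+2\mu(\ww(p|x,\tau))\leq d(x,\tau)+C.$$

Now choose $x$ with $d(x,\tau)<d(X,\tau)+1$. By the inequality, every $h\in\tau$ meets $B(x,C+1)$. Every wall in $\ww(x|\tau)$ therefore cuts this ball, and $d(x,\tau)\leq K(C+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} gives \eqref{rough}$\Rightarrow$\eqref{own}. Since $\mm(X)$ is median, \eqref{own}$\Rightarrow$\eqref{some}. Assume \eqref{some}, and let $\delta$ be larger than the Hausdorff distance. Given a triple in $X$, some point of $X$ has its image within $\delta$ of the $0$-centre of the image of the triple. By the triangle inequality this point is a $\delta$-centre. The set of $\delta$-centres has diameter at most $6\delta$ by Lemma \ref{lem:gromov}, which proves \eqref{rough}.
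\end{proof}

The proof shows that ``tripodic'' can replace ``roughly median'' in \eqref{rough}. The next two remarks are not used in the rest of the paper.

\begin{rem}
The further equivalent condition in \cite[Theorems 4.14 and 4.15]{CD} can be read off from the same argument. Half-spaces are \emph{quasi-gated} if there are $\varepsilon>0$ and $L\geq 0$ with the following property: whenever $x\notin h$, $p\in h$ and $d(x,p)<d(x,h)+\varepsilon$, every measurable set of walls that separate $x$ from $p$ and cut $h$ has measure at most $L$. The estimate $d(p,k)<r$ above used only that $k$ contains $x$ and meets $h$. So the hypotheses of Proposition \ref{prop:key} imply this property, with $\varepsilon=1$ and $L=K(r)$.

Conversely, assume this property and $\mu$-local finiteness. The walls in $\ww(p|x,\tau)$ cut $h$, so \eqref{eq:key} holds with $C=2L$ (it is trivial when $x\in h$), and \eqref{own} follows as before. Also, if $x\in I_\lambda(y,z)\setminus h$ with $y,z\in h$, then every wall in $\ww(x|p)\setminus\ww(x|y,z)$ cuts $h$. By \eqref{eq:gromov} we get $d(x,h)\leq L+\lambda/2$, so half-spaces are quasi-convex.
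\end{rem}

\begin{rem}
It would not suffice to assume $(\lambda,M)$-quasi-convexity for just any one $\lambda$. Let $X$ consist of the pairs $(t,\emptyset)$ with $t\in\Z$, and the pairs $((-1)^{i+j}2^i3^j,\{i,j\})$ with $1\leq i<j$. Take the walls defined, on pairs $(t,A)$, by the conditions $t\leq s$ for $s\in\Z$ and $i\in A$ for $i\geq 1$, with the counting measure. This space is $\mu$-locally finite, and every triple has a $2$-centre of the form $(t,\emptyset)$. Its half-spaces are $(0,0)$-quasi-convex by \eqref{eq:gromov}. Yet for every finite set $A$ of positive integers, the coordinates of $(0,A)$ define an admissible section at distance at least $|A|-2$ from $X$.
\end{rem}

\section{Compactness of balls in the real hyperbolic case.}\label{sec:hyp}

We realize $\HH^n$ as an open hemisphere of the unit sphere $S^n$, with pole $o$ and boundary $S=S^{n-1}$, and we write $\angle$ for the spherical distance. The closed half-spaces of $\HH^n$ are the sets
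$$h(u,t)=\{x\in\HH^n\mid \angle(x,u)\leq t\},\qquad u\in S,\quad 0<t<\pi.$$
The walls are the pairs $\{h(u,t),h(u,t)^c\}$, so that $\ww=S\times(0,\pi)$. We use Crofton's formula in the following form (see \cite[Proposition 3]{CMV}, and \cite[Section 2]{Zh} for the density): the Borel measure $\mu=c_n(\sin t)^{-n}\,du\,dt$ is invariant under $\mathrm{Isom}(\HH^n)$, and for a suitable $c_n>0$ its wall metric is the hyperbolic metric.

\begin{lem}\label{lem:hyp}
The space $\HH^n$ is $\mu$-locally finite and tripodic, and has quasi-convex half-spaces.
\end{lem}

\begin{proof}
The walls cutting $B(o,R)$ lie in the compact set $\ww_R=\{(u,t)\mid |\cos t|\leq\tanh R\}$. By homogeneity we can take $K(R)=\mu(\ww_R)$.

There is $\delta$ such that every geodesic triangle has a point within $\delta$ of its three sides, and such a point is a $\delta$-centre. If $a\in I_\lambda(y,z)$ and $m$ is such a point for the triangle $a,y,z$, then
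$$d(y,z)+\lambda\geq d(a,y)+d(a,z)\geq 2d(a,m)+d(y,z)-4\delta.$$
So $a$ is within $\lambda/2+3\delta$ of the geodesic $[y,z]$, which lies in every half-space containing $y$ and $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The embedding is isometric and equivariant by construction, and the Hausdorff distance is finite by Lemma \ref{lem:hyp} and Proposition \ref{prop:key}. It remains to find a convergent subsequence of a bounded sequence $(\tau_j)$ in $\mm(\HH^n)$. By \eqref{eq:key} with $x=o$, all the sets $\ww(o|\tau_j)$ lie in a single $\ww_R$.

Put $f_j(u)=\inf\{t\mid h(u,t)\in\tau_j\}$, with $\inf\emptyset=\pi$. Then $h(u,t)$ belongs to $\tau_j$ when $t>f_j(u)$, and does not when $t<f_j(u)$. We have $h(u,t)\subseteq h(v,t+\angle(u,v))$ whenever $t+\angle(u,v)<\pi$, so admissibility makes $f_j:S\to[0,\pi]$ a $1$-Lipschitz function. By the Arzel\`a--Ascoli theorem we may assume that $f_j$ converges to a continuous function $f$. On each wall outside the graph of $f$, hence on almost every wall, the choice made by $\tau_j$ is eventually constant.

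Define a section $\tau$ by $\ww(o|\tau)=\liminf_j\ww(o|\tau_j)$, a Borel subset of $\ww_R$. A half-space of $\tau$ belongs to all but finitely many $\tau_j$ if it misses $o$, and to infinitely many $\tau_j$ if it contains $o$. So any two half-spaces of $\tau$ either both contain $o$ or belong to a common $\tau_j$. In both cases they meet, and thus $\tau\in\mm(\HH^n)$. The indicator functions of the sets $\ww(\tau|\tau_j)\subseteq\ww_R$ tend to $0$ almost everywhere. By dominated convergence, $d(\tau,\tau_j)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Give $X=\prod_i\HH^{n_i}$ and $N=\prod_i\mm(\HH^{n_i})$ the sum metrics, and fix $x\in X$. Intervals in $N$ are products of intervals, so $N$ is median. By Corollary \ref{cor:hyp}, its closed balls are compact, and it contains $X$ equivariantly at finite Hausdorff distance. A uniform lattice $\Gamma$ acts properly discontinuously and cocompactly on $X$. The translates of a large closed ball of $N$ around $x$ therefore cover $N$. If $\gamma\in\Gamma$ moves the ball of radius $R$ around $x$ in $N$ so that it meets itself, then $d(x,\gamma x)\leq 2R$, which holds for only finitely many $\gamma$. So the action on $N$ is cocompact and properly discontinuous.
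\end{proof}

The same proof applies to uniform lattices that are allowed to permute isometric factors of $X$.

\end{document}
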